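\documentclass{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}

\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cR}{\mathscr{R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
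\newcommand{\dx}{\mathrm{d}}

\begin{document}
\title[Kolmogorov's problem]{Kolmogorov's problem for diffusions with explosion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the forward equation $\partial_t\mu_t=L^*\mu_t$ for an elliptic diffusion operator $L$ on a domain in $\R^d$. The diffusion matrix is continuous, the drift is locally bounded, and no growth condition is imposed. Kolmogorov asked when the Cauchy problem has a solution consisting of probability measures and when this solution is unique. For time-independent coefficients we give necessary and sufficient conditions in every dimension. If the diffusion explodes, then there is no solution, exactly one solution or an infinite-dimensional set of solutions, according as the cone of finite positive measures $h$ with $L^*h=h$ has dimension zero, one or at least two. A unique solution is always given by a strong Feller semigroup. We also prove that neither existence nor uniqueness depends on the initial distribution, even if the coefficients depend on time.
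\end{abstract}

\subjclass[2020]{35Q84, 60J60, 47D07, 60J50}
\keywords{Fokker--Planck--Kolmogorov equation, probability solution, explosion, entrance law, non-local boundary condition}

\maketitle

\section{Introduction}

In 1931 Kolmogorov \cite{kol31} derived the forward equation for the transition probabilities of a diffusion on the line. In \S15 of that paper he asked under which conditions the equation has a solution consisting of probability distributions, and under which conditions it has only one. The multidimensional problem goes back to \cite{kol33}. In one dimension, the associated semigroups were analyzed by Feller \cite{feller} and Hille \cite{hille}. In higher dimensions many sufficient conditions are known, based on Lyapunov functions or on integrability of the coefficients, see \cite[Chapters 6 and 9]{bkrs}, \cite{ms16} and the survey \cite{brs23}. Bogachev, Krasovitskii and Shaposhnikov \cite{bks21} proved that for unit diffusion and time-independent drift there is at most one probability solution on the line, whereas uniqueness can fail in every dimension $d\geq 2$. In \cite{bks21b} they constructed an equation with an infinite-dimensional set of solutions for every initial distribution.\medskip

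The purpose of this article is to give conditions which are both necessary and sufficient. We study the operator
\[
L\varphi=\sum_{i,j=1}^d a_{ij}D_iD_j\varphi+\sum_{i=1}^d b_iD_i\varphi
\]
under the following, purely local, assumptions.

\begin{hyp}\label{h.main}
The set $\Omega\subset\R^d$ is open and connected. The function $a=(a_{ij})$ is continuous on $\Omega$, with values in the symmetric, positive definite matrices. The function $b\colon\Omega\to\R^d$ is Borel measurable and locally bounded.
\end{hyp}

We write $\la f,\mu\ra=\int_\Omega f\,\dx\mu$. Solutions of the Cauchy problem $\partial_t\mu_t=L^*\mu_t$, $\mu_0=\nu$, are understood in the weak sense.

\begin{defn}\label{d.solution}
Let $0<T\leq\infty$ and let $\nu$ be a finite positive measure on $\Omega$, possibly zero. A \emph{solution} on $[0,T)$ with initial value $\nu$ is a Borel family $(\mu_t)_{0\leq t<T}$ of positive measures on $\Omega$ such that $t\mapsto\mu_t(\Omega)$ is locally bounded and
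\begin{equation}\label{eq.fpk}
\la\varphi,\mu_t\ra=\la\varphi,\nu\ra+\int_0^t\la L\varphi,\mu_s\ra\,\dx s
\qquad(\varphi\in C_c^\infty(\Omega),\ 0\leq t<T).
\end{equation}
It is a \emph{probability solution} if $\mu_t(\Omega)=1$ for almost every $t$.
\end{defn}

Two properties of $L$ govern the problem. The first is classical. We say that $L$ is \emph{explosive} if the diffusion generated by $L$, started at some point, leaves all compact subsets of $\Omega$ within a finite time with positive probability. The second concerns a stationary equation. For $\lambda>0$ let $\cE_\lambda$ be the cone of all finite positive measures $h$ on $\Omega$ with $L^*h=\lambda h$, that is,
\[
\la L\varphi,h\ra=\lambda\la\varphi,h\ra\qquad(\varphi\in C_c^\infty(\Omega)).
\]
We put
\[
n(L):=\dim\operatorname{span}\cE_\lambda\in\{0,1,2,\dots,\infty\}.
\]
This number does not depend on $\lambda$, see Lemma \ref{l.entrance}. It counts the ways in which mass can enter $\Omega$ from infinity. Our main result reads as follows.

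\begin{thm}\label{t.main}
Assume Hypothesis \ref{h.main}. Let $0<T\leq\infty$, let $\nu$ be a probability measure on $\Omega$, and consider the probability solutions on $[0,T)$ with initial value $\nu$.
\begin{enumerate}[(a)]
\item If $L$ is not explosive, or if $n(L)=1$, there is exactly one.
\item If $L$ is explosive and $n(L)=0$, there is none.
\item If $L$ is explosive and $n(L)\geq2$, they form a convex set of infinite dimension.
\end{enumerate}
In case (a) the solution is $\mu_t=\nu Q_t$, where $(Q_t)_{t\geq0}$ is a strong Feller semigroup of Markov kernels which does not depend on $\nu$. In case (c) there is a continuum of such semigroups all of whose orbits are probability solutions.
\end{thm}

The three cases are exhaustive and involve neither $\nu$ nor $T$. Thus uniqueness for one initial distribution on one time interval implies uniqueness for all, and two different solutions always entail an infinite-dimensional set of them. The behavior exhibited in \cite{bks21b} is therefore shared by every counterexample to uniqueness which satisfies Hypothesis \ref{h.main}. The theorem does not change if one requires \eqref{eq.fpk} only for almost all $t$, or $\mu_t(\Omega)=1$ for all $t$, see Lemma \ref{l.version} and Remark \ref{r.mass}.

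Parts of the theorem will be proved in greater generality. Theorem \ref{t.general} covers degenerate operators. For time-dependent elliptic operators we show that existence and uniqueness are still independent of $\nu$ (Corollary \ref{c.independent}). In that setting our criterion refers to solutions started at infinity, and we do not reduce it to a stationary equation. As an application of Theorem \ref{t.main} we obtain a uniqueness theorem on $\R^d$ which allows arbitrary growth and restricts the coefficients only on a sequence of annuli (Theorem \ref{t.annuli}).\medskip

We now indicate how this relates to earlier work. Uniqueness in the absence of explosion is essentially known. What is new is the classification in the explosive case for $d\geq2$, together with the result on time-dependent operators. Wu and Zhang \cite{wz06}, see also Qian and Wu \cite{qw13}, characterized uniqueness among \emph{all} integrable solutions by the absence of non-zero integrable solutions of $L^*h=\lambda h$. That condition forces $n(L)=0$, so for explosive operators it applies only when no probability solution exists. The closest predecessor of Theorem \ref{t.main}, and the model for its statement, is a theorem of Reuter \cite{reuter} on Markov chains with countable state space. There the dimension of the corresponding cone decides whether no, one or infinitely many honest transition functions satisfy the forward equations. Reuter's theorem concerns semigroups, whereas we have to control individual solutions, on a finite time interval, which need not be orbits of any semigroup.

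Three known techniques enter the proof. The first is the superposition principle of Figalli \cite{figalli} and Trevisan \cite{trevisan}. On $\R^d$ it needs global assumptions, cf.\ \cite{brs21}, and we use it on the one-point compactification instead. The second is the representation of excessive measures by entrance laws, see \cite{getoor}. The third is Greiner's treatment of boundary conditions \cite{greiner}. We regard conservation of mass as a non-local boundary condition at infinity and solve it by splitting off the kernel of $\lambda-L^*$. For operators which are not densely defined this splitting is found in \cite[Lemma 3.3]{akk}.

Section \ref{s.prelim} recalls the minimal diffusion and states the superposition principle. In Section \ref{s.infinity} we decompose probability solutions at the explosion time and settle the dependence on the initial distribution. Section \ref{s.entrance} connects solutions started at infinity with the cone $\cE_\lambda$, and Theorem \ref{t.main} is proved in Section \ref{s.main}. In Section \ref{s.explicit} we derive conditions on the coefficients, and Section \ref{s.examples} shows by examples that all cases occur. The appendix contains the proof of our version of the superposition principle.

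\section{Preliminaries}\label{s.prelim}

\subsection{The minimal diffusion}
In this section and the next the coefficients may depend on time. We then write $L_t$ for the operator and read $L_s\varphi$ for $L\varphi$ in \eqref{eq.fpk}.

Let $\hat\Omega=\Omega\cup\{\dagger\}$ be the one-point compactification of $\Omega$. Functions on $\Omega$ are extended by $0$ to $\dagger$. An \emph{$L$-process} on $[s,T)$ is a process $X$ with continuous paths in $\hat\Omega$ such that
\[
M^\varphi_t:=\varphi(X_t)-\int_s^tL_r\varphi(X_r)\,\dx r
\]
is a martingale for every $\varphi\in C_c^\infty(\Omega)$. We always realize it on the space of continuous paths, and we put $\zeta:=\inf\{t\geq s:X_t=\dagger\}$, where $\inf\emptyset=\infty$. The process is \emph{minimal} if $X_t=\dagger$ for all $t\geq\zeta$. Stopping an $L$-process at $\zeta$ yields a minimal one.

\begin{hyp}\label{h.general}
The coefficients $a$ and $b$ are Borel measurable and locally bounded on $[0,\infty)\times\Omega$, and $a$ is symmetric and positive semidefinite. For all $s\geq0$ and $x\in\Omega$ there is exactly one law $\PP_{s,x}$ of a minimal $L$-process on $[s,\infty)$ with $X_s=x$.
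\end{hyp}

We call $L$ \emph{elliptic} if $a$ is jointly continuous and positive definite at every point, and \emph{autonomous} if $a$ and $b$ do not depend on $t$. For elliptic $L$ the last requirement in Hypothesis \ref{h.general} holds automatically, by the Stroock--Varadhan theorem and localization, see \cite[Theorem 7.2.1 and Chapter 10]{sv} and \cite[Chapter 1]{pinsky}. So Hypothesis \ref{h.main} describes the elliptic, autonomous case. The requirement also holds if $a=\sigma\sigma^{\mathsf T}$ with $\sigma$ and $b$ locally Lipschitz continuous.

We use the standard consequences of well-posedness \cite[Chapter 6]{sv}. The family $(\PP_{s,x})$ is measurable and Markovian. Moreover, let $X$ be any $L$-process on $[0,T)$ and $\sigma$ a stopping time. Then on $\{\sigma<T,\ X_\sigma\in\Omega\}$, given the past up to $\sigma$, the path after $\sigma$ stopped at its next visit to $\dagger$ has law $\PP_{\sigma,X_\sigma}$, restricted to times less than $T$.

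Let $P_{s,t}(x,B):=\PP_{s,x}(X_t\in B)$ for Borel sets $B\subset\Omega$. Kernels act on measures from the right. Clearly $(\nu P_{0,t})_{t\geq0}$ is a solution with initial value $\nu$. The law of the explosion time is denoted by
\[
F_x(A):=\PP_{0,x}(\zeta\in A),\qquad F_\nu(A):=\int_\Omega F_x(A)\,\nu(\dx x)\qquad(A\subset(0,\infty)\text{ Borel}).
\]
Thus $L$ is explosive if and only if $F_x\neq0$ for some $x$. In the autonomous case we write $\PP_x=\PP_{0,x}$, $P_t=P_{0,t}$ and $R_\lambda=\int_0^\infty e^{-\lambda t}P_t\,\dx t$. A kernel is \emph{strong Feller} if it maps bounded Borel functions to continuous functions.

\begin{lem}\label{l.elliptic}
Assume Hypothesis \ref{h.general} and let $L$ be elliptic.
\begin{enumerate}[(a)]
\item The kernels $P_{s,t}$, $s<t$, are strong Feller.
\item The measures $F_\nu$, where $\nu$ ranges over the probability measures on $\Omega$, all have the same null sets.
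\item If $L$ is autonomous, these measures are absolutely continuous. If $L$ is also explosive, then $F_\nu((0,T))>0$ for every $T>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Fix a ball $B(x_0,2r)\Subset\Omega$. Change the coefficients outside $[0,t]\times B(x_0,2r)$ so that they become bounded on $[0,\infty)\times\R^d$, with $a$ continuous and uniformly elliptic. The resulting transition kernels $\tilde P$ are strong Feller by \cite[Theorem 7.2.4]{sv}. Let $|f|\leq1$ and $g:=P_{s+\delta,t}f$, extended by zero. Then $|P_{s,t}f(x)-\tilde P_{s,s+\delta}g(x)|$ is at most twice the probability of leaving $B(x_0,2r)$ by time $s+\delta$. This tends to $0$ with $\delta$, uniformly in $x\in B(x_0,r)$.

(b) It suffices to show that $F_x(A)>0$ implies $F_y(A)>0$ for all $y$. We may assume that $A\subset(2\eps,\infty)$ for some $\eps>0$. With $u_s(y):=\PP_{s,y}(\zeta\in A)$ the Markov property gives $u_0=P_{0,\eps}u_\eps$ and $u_\eps=P_{\eps,2\eps}u_{2\eps}$. Hence $u_\eps$ is continuous and not identically zero. Since $\Omega$ is connected, the support theorem \cite[Section 3]{sv72} shows that $P_{0,\eps}(y,O)>0$ for every $y$ and every non-empty open set $O\subset\Omega$. Thus $u_0>0$ everywhere.

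(c) Let $A\subset(0,\infty)$ be a Lebesgue null set. By Fubini's theorem there is $s>0$ with
\[
0=F_x(A+s)=\int_\Omega F_y(A)\,P_s(x,\dx y).
\]
As $P_s(x,\Omega)>0$, we have $F_y(A)=0$ for some $y$, and (b) gives the first assertion. If $F_\nu((0,T))=0$, then (b) yields $P_t\one=\one$ for $t<T$, hence for all $t$.
\end{proof}

\subsection{Solutions and processes}
By \eqref{eq.fpk} every solution is vaguely continuous in $t$. In particular, a probability solution has mass at most one at all times. We fix a countable set $\cD\subset C_c^\infty(\Omega)$ such that every test function is the $C^2$-limit of a sequence in $\cD$ with supports in a common compact set. It suffices to check \eqref{eq.fpk} for $\varphi\in\cD$.

\begin{lem}\label{l.version}
Let $(\tilde\mu_t)$ be a Borel family of positive measures with $\tilde\mu_t(\Omega)\leq1$ for almost all $t$. Suppose that for each $\varphi$ the identity \eqref{eq.fpk} holds for almost all $t$. Then there is a unique solution $\mu$ with $\mu_t=\tilde\mu_t$ for almost all $t$, and its initial value is $\nu$.
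\end{lem}

\begin{proof}
Using $\cD$, we find one null set $N$ outside of which the bound holds and \eqref{eq.fpk} holds for all $\varphi$. For $t\in N$ let $\mu_t$ be a vague limit point of $\tilde\mu_{t_k}$, where $t_k\to t$ and $t_k\notin N$. The right-hand side of \eqref{eq.fpk} is continuous, so the identity holds at $t$. Uniqueness follows from vague continuity.
\end{proof}

The following proposition is proved in Appendix \ref{appendix}.

\begin{prop}\label{p.super}
Assume Hypothesis \ref{h.general} and let $\mu$ be a solution on $[0,T)$ with $\mu_t(\Omega)\leq1$ for all $t$. Then there is an $L$-process $X$ on $[0,T)$ such that $\PP(X_t\in B)=\mu_t(B)$ for all $t$ and all Borel sets $B\subset\Omega$.
\end{prop}

This process need not be minimal, since it may return from $\dagger$.

\begin{cor}\label{c.minimal}
Under Hypothesis \ref{h.general}, every solution $\mu$ with initial value $\nu$ satisfies $\mu_t\geq\nu P_{0,t}$.
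\end{cor}

\begin{proof}
After shortening the time interval and dividing by a constant, Proposition \ref{p.super} applies. Then $\mu_t(B)\geq\PP(X_t\in B,\ t<\zeta)=\nu P_{0,t}(B)$.
\end{proof}

\section{Solutions started at infinity}\label{s.infinity}

In this section we assume Hypothesis \ref{h.general} and fix $T\in(0,\infty]$. The sub-probability measures on $\Omega$ form a compact metrizable space in the vague topology. Let $\cC$ be the Polish space of continuous paths from $[0,T)$ to this space. By a monotone class argument, $(t,\rho)\mapsto\la f(t,\cdot),\rho_t\ra$ is Borel on $[0,T)\times\cC$ for every bounded Borel function $f$.

\begin{defn}
For $0\leq s<T$ let $\cR_s$ be the set of all solutions $\rho$ on $[0,T)$ with initial value $0$ such that $\rho_t(\Omega)=\one_{(s,T)}(t)$ for almost all $t$. We say that these solutions are \emph{started at infinity at time $s$}.
\end{defn}

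Note that $\cR_s\subset\cC$ and that $\rho_t=0$ for $\rho\in\cR_s$ and $t\leq s$. Our first result describes all probability solutions in these terms.

\begin{thm}\label{t.representation}
Let $\nu$ be a probability measure on $\Omega$. The probability solutions on $[0,T)$ with initial value $\nu$ are exactly the families
\begin{equation}\label{eq.representation}
\mu_t=\nu P_{0,t}+\int_{(0,T)}\rho^s_t\,F_\nu(\dx s),
\end{equation}
where $s\mapsto\rho^s\in\cC$ is Borel and $\rho^s\in\cR_s$ for $F_\nu$-almost all $s\in(0,T)$.
\end{thm}

\begin{proof}
By Fubini's theorem, \eqref{eq.representation} defines a solution with initial value $\nu$. Its mass is $1-F_\nu((0,t])+F_\nu((0,t))$ for almost all $t$, so it is a probability solution.

Conversely, let $\mu$ be a probability solution and let $X$ be as in Proposition \ref{p.super}. On $(0,T)$ the law of $\zeta$ is $F_\nu$. Let $\QQ_s$ be a regular conditional law of $X$ given $\zeta=s$, and put
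\[
\rho^s_t(B):=\QQ_s(X_t\in B,\ \zeta\leq t).
\]
For $\varphi\in C_c(\Omega)$ the path $t\mapsto\one_{\{\zeta\leq t\}}\varphi(X_t)$ is continuous. Hence $\rho^s\in\cC$, and $s\mapsto\rho^s$ is Borel. Splitting $\{X_t\in B\}$ according to whether $t<\zeta$ or not, we obtain \eqref{eq.representation}.

It remains to show that $\rho^s\in\cR_s$. We have
\[
M^\varphi_t-M^\varphi_{t\wedge\zeta}=\one_{\{\zeta\leq t\}}\varphi(X_t)-\int_0^t\one_{\{\zeta\leq r\}}L_r\varphi(X_r)\,\dx r.
\]
This vanishes on $\{\zeta>t\}$. For a Borel set $A\subset(0,T)$, the event $\{\zeta\in A,\ \zeta\leq t\}$ is determined at time $t\wedge\zeta$. Optional stopping therefore gives
\[
0=\EE\big[\one_A(\zeta)(M^\varphi_t-M^\varphi_{t\wedge\zeta})\big]
=\int_A\Big(\la\varphi,\rho^s_t\ra-\int_0^t\la L_r\varphi,\rho^s_r\ra\,\dx r\Big)F_\nu(\dx s).
\]
Taking $\varphi\in\cD$ and rational $t$, we see that $\rho^s$ is a solution with initial value $0$ for $F_\nu$-almost all $s$. Finally, since $\mu_t(\Omega)=1$ for almost all $t$, the set $\{t:X_t=\dagger\}$ is almost surely a Lebesgue null set. For $F_\nu$-almost all $s$ this remains true under $\QQ_s$, and $\QQ_s(\zeta=s)=1$. For these $s$ we have $\rho^s_t(\Omega)=\one_{(s,T)}(t)$ for almost all $t$.
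\end{proof}

The initial distribution does not appear in the sets $\cR_s$. To exploit this, let
\[
E_j:=\{s\in(0,T):\cR_s\text{ has at least $j$ elements}\},\qquad j=1,2.
\]

\begin{thm}\label{t.criterion}
The sets $E_1$ and $E_2$ are universally measurable. Let $\nu$ be a probability measure on $\Omega$. A probability solution on $[0,T)$ with initial value $\nu$ exists if and only if $F_\nu((0,T)\setminus E_1)=0$. In that case it is unique if and only if $F_\nu(E_2)=0$.
\end{thm}

\begin{proof}
The set $G:=\{(s,\rho)\in(0,T)\times\cC:\rho\in\cR_s\}$ is Borel. Indeed, it is described by \eqref{eq.fpk} with initial value $0$ and by $\int_0^t\rho_r(\Omega)\,\dx r=(t-s)^+$, for $\varphi\in\cD$ and rational $t$. Hence also
\[
G':=\{(s,\rho,\tilde\rho):(s,\rho)\in G,\ (s,\tilde\rho)\in G,\ \rho\neq\tilde\rho\}
\]
is Borel. Their projections $E_1$ and $E_2$ are analytic and thus universally measurable. By the Jankov--von Neumann theorem \cite[Theorems 18.1 and 21.10]{kechris}, $G$ and $G'$ admit universally measurable selections over $E_1$ and $E_2$. These agree $F_\nu$-almost everywhere with Borel maps. Now Theorem \ref{t.representation} gives the assertion on existence, and also uniqueness when $F_\nu(E_2)=0$.

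Suppose that a probability solution exists and that $F_\nu(E_2)>0$. Let $(\rho^{1,s},\rho^{2,s})$ be a selection for $G'$. There are $\varphi\in\cD$, a rational $t$ and a Borel set $A\subset E_2$ with $F_\nu(A)>0$ on which $\la\varphi,\rho^{1,s}_t-\rho^{2,s}_t\ra$ is non-zero and of constant sign. In \eqref{eq.representation} replace $\rho^s$ for $s\in A$ first by $\rho^{1,s}$ and then by $\rho^{2,s}$. This produces two probability solutions which differ at time $t$.
\end{proof}

Combining Theorem \ref{t.criterion} with Lemma \ref{l.elliptic}(b), we arrive at the following result.

\begin{cor}\label{c.independent}
Let $L$ be elliptic, with coefficients which may depend on time. If a probability solution on $[0,T)$ exists for one initial probability measure, then one exists for every initial probability measure. If it is unique for one of them, then it is unique for all.
\end{cor}

\section{Entrance laws}\label{s.entrance}

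Throughout this section Hypothesis \ref{h.general} holds and $L$ is autonomous. Then $\cR_s$ consists of the time shifts of the probability solutions on $[0,T-s)$ with initial value $0$. Our task is to count these solutions.

We write $\hat\mu(\lambda)=\int_0^\infty e^{-\lambda t}\mu_t\,\dx t$. If $\mu$ is a solution on $[0,\infty)$ with bounded mass and initial value $\nu$, then \eqref{eq.fpk} yields
\begin{equation}\label{eq.laplace}
(\lambda-L^*)\hat\mu(\lambda)=\nu\qquad(\lambda>0).
\end{equation}
In particular $(\lambda-L^*)(\nu R_\lambda)=\nu$, and $\hat\mu(\lambda)\in\cE_\lambda$ if $\nu=0$.

The next lemma is an instance of the representation of purely excessive measures by entrance laws \cite{getoor}. For finite measures there is a short direct proof.

\begin{lem}\label{l.entrance}
Let $\alpha>0$ and $h\in\cE_\alpha$. There are finite positive measures $\eta_t$, $t>0$, such that $\eta_sP_t=\eta_{s+t}$ for $s,t>0$ and
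\begin{equation}\label{eq.hlambda}
\hat\eta(\lambda)=h_\lambda:=h+(\alpha-\lambda)hR_\lambda\in\cE_\lambda\qquad(\lambda>0).
\end{equation}
The dimension of $\operatorname{span}\cE_\lambda$ does not depend on $\lambda$.
\end{lem}

\begin{proof}
The family $(e^{\alpha t}h)_{t\geq0}$ is a solution, so $hP_t\leq e^{\alpha t}h$ by Corollary \ref{c.minimal}. Hence the measures $H_t:=e^{-\alpha t}hP_t$ decrease from $h$ to $0$. Their mass $k(t)$ is right continuous, because $P_t\one(x)=\PP_x(\zeta>t)$. Moreover,
\[
H_{s+t}-H_{s+t+\delta}=e^{-\alpha t}(H_s-H_{s+\delta})P_t
\]
shows that $k(s)-k(s+\delta)$ decreases in $s$. So $k$ is convex, and therefore absolutely continuous on $[0,\infty)$.

Choosing the densities $\dx H_t/\dx h$ decreasing and right continuous in $t$, we obtain a measure on $(0,\infty)\times\Omega$ which gives $(t,\infty)\times B$ the mass $H_t(B)$. Its first marginal is $-k'(t)\,\dx t$. By disintegration there is a Borel family of finite positive measures $\tilde\eta_s$ with $H_u=\int_u^\infty e^{-\alpha s}\tilde\eta_s\,\dx s$ for $u\geq0$. The identity $H_uP_t=e^{\alpha t}H_{u+t}$ becomes
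\[
\int_u^\infty e^{-\alpha s}\tilde\eta_sP_t\,\dx s=\int_u^\infty e^{-\alpha s}\tilde\eta_{s+t}\,\dx s\qquad(u,t\geq0).
\]
Consequently $\tilde\eta_u=\tilde\eta_sP_{u-s}$ for almost all pairs $s<u$. Choose $s_j\in(2^{-j-1},2^{-j})$ independently and uniformly at random. Almost surely the last relation holds for all pairs $(s_{j+1},s_j)$, and for $(s_j,u)$ with almost every $u>s_j$. Fix such a sequence. Then $\eta_t:=\tilde\eta_{s_j}P_{t-s_j}$ does not depend on the choice of $s_j<t$. We have $\eta_sP_t=\eta_{s+t}$ and $\eta_t=\tilde\eta_t$ for almost all $t$, whence $\hat\eta(\alpha)=h$.

The function $t\mapsto\eta_t(\Omega)$ is decreasing and integrable near $0$, so $\hat\eta(\lambda)$ is finite for all $\lambda>0$. Furthermore,
\[
(\alpha-\lambda)hR_\lambda=(\alpha-\lambda)\int_0^\infty\!\!\int_0^\infty e^{-\alpha s-\lambda t}\eta_{s+t}\,\dx s\,\dx t=\hat\eta(\lambda)-\hat\eta(\alpha).
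\]
Thus $h_\lambda=\hat\eta(\lambda)\geq0$, and $(\lambda-L^*)h_\lambda=(\lambda-\alpha)h+(\alpha-\lambda)h=0$. By the resolvent equation, the linear map $m\mapsto m+(\alpha-\lambda)mR_\lambda$ on finite signed measures has the inverse $m\mapsto m+(\lambda-\alpha)mR_\alpha$. Since the roles of $\alpha$ and $\lambda$ can be exchanged, it maps $\cE_\alpha$ onto $\cE_\lambda$.
\end{proof}

From now on we take $\alpha=1$ in \eqref{eq.hlambda}. The mass of $\eta_t$ may be unbounded as $t\downarrow0$, and it decays through explosion. We compensate for both effects by a renewal measure.

\begin{prop}\label{p.rho}
For $0\neq h\in\cE_1$ there is a probability solution $\rho^h$ on $[0,\infty)$ with initial value $0$ and
\begin{equation}\label{eq.rho}
\widehat{\rho^h}(\lambda)=\frac{h_\lambda}{\lambda h_\lambda(\Omega)}\qquad(\lambda>0).
\end{equation}
If $\rho^h=\rho^{h'}$ on $[0,\eps]$ for some $\eps>0$, then $h$ and $h'$ are proportional.
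\end{prop}

\begin{proof}
Let $\eta$ be as in Lemma \ref{l.entrance}. The function $\kappa(t):=\eta_t(\Omega)$ is decreasing, right continuous and integrable near $0$. So $\kappa(t)=\kappa(\infty)+\Pi((t,\infty))$ for a positive measure $\Pi$ with $\int(1\wedge t)\,\Pi(\dx t)<\infty$, and
\[
\Psi(\lambda):=\lambda h_\lambda(\Omega)=\kappa(\infty)+\int_{(0,\infty)}(1-e^{-\lambda t})\,\Pi(\dx t)
\]
is a non-zero Bernstein function. Hence $1/\Psi$ is completely monotone. It is therefore the Laplace transform of a positive Radon measure $U$ on $[0,\infty)$, see \cite[Chapters 1 and 3]{ssv}. Put
\[
\tilde\rho_t:=\int_{[0,t)}\eta_{t-s}\,U(\dx s).
\]
The Laplace transform of $\tilde\rho$ is $h_\lambda/\Psi(\lambda)$. This measure has mass $1/\lambda$, so $\tilde\rho_t(\Omega)=1$ for almost all $t$. It also belongs to $\cE_\lambda$, so $\la\varphi,\tilde\rho_t\ra$ and $\int_0^t\la L\varphi,\tilde\rho_s\ra\,\dx s$ have the same Laplace transform. Lemma \ref{l.version} now provides $\rho^h$.

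Suppose that $\rho^h=\rho^{h'}$ on $[0,\eps]$, and mark the objects associated with $h'$ by a prime. Choose $r\in(0,\eps)$ such that $\tilde\rho_r=\tilde\rho'_r$ is a probability measure, and set
\[
v_t:=\int_{[0,t\wedge r)}\eta_{t-s}\,U(\dx s).
\]
Then $v_t=\tilde\rho_t$ for $t\leq r$ and $v_t=\tilde\rho_rP_{t-r}$ for $t>r$. Hence $v_t=v'_t$ for almost all $t$. Taking Laplace transforms at $\lambda=1$, we find
\[
\Big(\int_{[0,r)}e^{-s}\,U(\dx s)\Big)h=\Big(\int_{[0,r)}e^{-s}\,U'(\dx s)\Big)h'.
\]
Both factors are positive, since $\tilde\rho_r=\tilde\rho'_r\neq0$.
\end{proof}

We set $\rho^h_t:=0$ for $t<0$. Then $s\mapsto\rho^h_{\,\cdot\,-s}$ is an admissible choice in \eqref{eq.representation}. In particular, if $n(L)\geq1$, every probability measure is the initial value of a probability solution on $[0,\infty)$.

\begin{prop}\label{p.count}
Let $0<T\leq\infty$.
\begin{enumerate}[(a)]
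\item If $n(L)=0$, every solution on $[0,T)$ with initial value $0$ vanishes.
\item If $n(L)=1$, there is exactly one probability solution on $[0,T)$ with initial value $0$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $w$ be such a solution and let $r<T$. Keep $w$ on $[0,r]$ and continue it by $w_rP_{t-r}$ for $t>r$. This is a solution on $[0,\infty)$ with bounded mass. By \eqref{eq.laplace} its Laplace transform lies in $\cE_\lambda=\{0\}$. Thus $w=0$ on $[0,r]$.

(b) Let $0\neq h\in\cE_1$ and let $\rho$ be a probability solution with initial value $0$. Pick $r<T$ with $\rho_r(\Omega)=1$. Keep $\rho$ on $[0,r]$ and continue it by a probability solution on $[r,\infty)$ which starts from $\rho_r$. The Laplace transform of the result lies in $\cE_\lambda=\R_+h_\lambda$ and has mass $1/\lambda$. So it is given by \eqref{eq.rho}, and $\rho=\rho^h$ on $[0,r]$. Now let $r\uparrow T$.
\end{proof}

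\section{Existence and uniqueness of probability solutions}\label{s.main}

We can now put the two preceding sections together. The first result does not require ellipticity.

\begin{thm}\label{t.general}
Assume Hypothesis \ref{h.general} and let $L$ be autonomous. Let $\nu$ be a probability measure, let $0<T\leq\infty$, and let $F$ be the restriction of $F_\nu$ to $(0,T)$. Denote by $S$ the set of probability solutions on $[0,T)$ with initial value $\nu$.
\begin{enumerate}[(a)]
\item If $F=0$ or $n(L)=1$, then $S$ has exactly one element.
\item If $F\neq0$ and $n(L)=0$, then $S$ is empty.
\item If $F\neq0$ and $n(L)\geq2$, then there is an injective affine map from the set $\{g\in L^\infty(F):0\leq g\leq1\}$ into $S$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{p.count}, all the sets $\cR_s$ are empty if $n(L)=0$, and all are singletons if $n(L)=1$. So (a) and (b) follow from Theorem \ref{t.representation}.

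For (c), choose linearly independent $h,h'\in\cE_1$. By Theorem \ref{t.representation},
\begin{equation}\label{eq.mug}
\mu^g_t:=\nu P_t+\int\big(g(s)\rho^h_{t-s}+(1-g(s))\rho^{h'}_{t-s}\big)\,F(\dx s)
\end{equation}
belongs to $S$. Let $g\neq\tilde g$ in $L^\infty(F)$. Then $m:=(g-\tilde g)F$ is a non-zero signed measure, and $s_0:=\inf\supp m<T$. By Proposition \ref{p.rho} there is a test function $\varphi$ such that the continuous function $f(t):=\la\varphi,\rho^h_t-\rho^{h'}_t\ra$ satisfies $\inf\supp f<T-s_0$. Titchmarsh's convolution theorem, see \cite[Theorem 4.3.3]{hormander}, gives
\[
\inf\supp(f*m)=\inf\supp f+\inf\supp m<T.
\]
Since $(f*m)(t)=\la\varphi,\mu^g_t-\mu^{\tilde g}_t\ra$ for $0\leq t<T$, we conclude that $\mu^g\neq\mu^{\tilde g}$.
\end{proof}

\begin{rem}\label{r.mass}
Under Hypothesis \ref{h.main} the measure $F_\nu$ is absolutely continuous. For each fixed $t$ we then have $\rho^h_{t-s}(\Omega)=1$ for $F_\nu$-almost all $s\leq t$. So the solutions \eqref{eq.mug}, including those with $h=h'$, have mass one for \emph{every} $t$.
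\end{rem}

We turn to the Chapman--Kolmogorov equation. For $0\neq h\in\cE_1$ define
\[
Q^h_t(x,\cdot):=P_t(x,\cdot)+\int\rho^h_{t-s}\,F_x(\dx s).
\]
For each probability measure $\nu$ the family $(\nu Q^h_t)_{t\geq0}$ is a probability solution. We have $\int e^{-\lambda s}F_x(\dx s)=1-\lambda R_\lambda\one(x)$. By \eqref{eq.rho}, the Laplace transform $R^h_\lambda$ of $Q^h$ is therefore given by
\begin{equation}\label{eq.resolvent}
\nu R^h_\lambda=\nu R_\lambda+\frac{\nu(\Omega)-\lambda\,\nu R_\lambda(\Omega)}{\lambda h_\lambda(\Omega)}\,h_\lambda .
\end{equation}

\begin{prop}\label{p.semigroup}
Assume Hypothesis \ref{h.main} and let $0\neq h\in\cE_1$. Then $(Q^h_t)_{t\geq0}$ is a semigroup of Markov kernels, and $Q^h_t$ is strong Feller for $t>0$.
\end{prop}

\begin{proof}
Write $Q=Q^h$. By Remark \ref{r.mass} each $Q_t$ is a Markov kernel. Hence the vaguely continuous map $t\mapsto Q_t(x,\cdot)$ is weakly continuous. For a Borel function $f$ with $|f|\leq1$ we have
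\[
Q_tf(x)=\EE_x\big[f(X_t)+\one_{\{\zeta\leq t\}}\la f,\rho^h_{t-\zeta}\ra\big].
\]
The Markov property at time $\eps<t$ shows that $|Q_tf-P_\eps Q_{t-\eps}f|\leq\one-P_\eps\one$. By Lemma \ref{l.elliptic}(a) and Dini's theorem, the right-hand side tends to $0$ locally uniformly as $\eps\downarrow0$. So $Q_t$ is strong Feller.

Next we identify $R^h_\lambda$ as a resolvent. Let $\cM$ be the space of finite signed measures on $\Omega$. Consider $L^*$ on its maximal domain $D:=\{m\in\cM:L^*m\in\cM\}$. The subspace $D_0:=\{\nu R_\lambda:\nu\in\cM\}$ does not depend on $\lambda$, and $\lambda-L^*$ maps it bijectively onto $\cM$ by \eqref{eq.laplace}. As in \cite{greiner} and \cite[Lemma 3.3]{akk}, it follows that $D=D_0\oplus\ker(\lambda-L^*)$. We impose conservation of mass as a boundary condition and set
\[
D_h:=\{m\in D_0+\R h:(L^*m)(\Omega)=0\}.
\]
By \eqref{eq.hlambda} we have $D_0+\R h=D_0\oplus\R h_\lambda$ for every $\lambda>0$. An element $m=\nu R_\lambda+ch_\lambda$ of this space satisfies $(\lambda-L^*)m=\nu$. It lies in $D_h$ if and only if $\lambda m(\Omega)=\nu(\Omega)$, that is, if and only if $c$ is the coefficient in \eqref{eq.resolvent}. Thus $\nu\mapsto\nu R^h_\lambda$ is the inverse of $\lambda-L^*\colon D_h\to\cM$. Since $D_h$ does not depend on $\lambda$, we obtain
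\[
R^h_\lambda-R^h_\beta=(\beta-\lambda)R^h_\lambda R^h_\beta\qquad(\lambda,\beta>0).
\]

Let $f\in C_b(\Omega)$ and $x\in\Omega$. By the last identity, the bounded functions $Q_{t+s}f(x)$ and $Q_tQ_sf(x)$ of $(t,s)\in(0,\infty)^2$ have the same double Laplace transform. Both are separately continuous, by weak continuity and because $Q_sf\in C_b(\Omega)$. Applying the uniqueness theorem for Laplace transforms in each variable in turn, we find that they coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.main}]
If $L$ is not explosive, then $F=0$ in Theorem \ref{t.general}. The only probability solution is $\nu P_t$, and $P$ is a strong Feller semigroup of Markov kernels.

Let $L$ be explosive. By Lemma \ref{l.elliptic}(c) the measure $F$ is non-zero and has no atoms, so $L^\infty(F)$ has infinite dimension. Hence (a), (b) and (c) follow from Theorem \ref{t.general}. Proposition \ref{p.semigroup} provides the semigroups. The numerator in \eqref{eq.resolvent} is positive for every probability measure $\nu$, so different rays of $\cE_1$ give different semigroups. If $n(L)\geq2$, there is a continuum of rays.
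\end{proof}

We record two consequences. The first says that the forward equation implies the Chapman--Kolmogorov equation only in the case of uniqueness.

\begin{cor}
Assume Hypothesis \ref{h.main}. In case (c) of Theorem \ref{t.main} there are Markov kernels $K_t$, $t\geq0$, which do not form a semigroup, although $(\nu K_t)_{t\geq0}$ is a probability solution with initial value $\nu$ for every probability measure $\nu$.
\end{cor}

\begin{proof}
Take linearly independent $h,h'\in\cE_1$ and put $K_t:=Q^h_{t\wedge1}Q^{h'}_{(t-1)^+}$. If $K$ were a semigroup, it would equal $Q^h$. For $\nu=Q^h_1(x,\cdot)$ we would get $\nu Q^h_t=\nu Q^{h'}_t$ for all $t$, which contradicts \eqref{eq.resolvent}.
\end{proof}

\begin{cor}
Assume Hypothesis \ref{h.main} and let $\nu$ be a probability measure. There is only one solution on $[0,T)$ with initial value $\nu$ and mass at most one if and only if $L$ is not explosive or $n(L)=0$.
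\end{cor}

\begin{proof}
If $\mu$ is such a solution, then $\mu_t-\nu P_t$ is a solution with initial value $0$ by Corollary \ref{c.minimal}. It vanishes if $P_t\one=\one$ for all $t$, and by Proposition \ref{p.count}(a) also if $n(L)=0$. In the remaining case $\nu P_t$ and $\nu Q^h_t$ are different solutions.
\end{proof}

\section{Conditions on the coefficients}\label{s.explicit}

In this section we assume Hypothesis \ref{h.main}. We determine $n(L)$ in dimension one and bound it for a class of operators in higher dimensions.

\subsection{Dimension one}
Let $\Omega$ be an interval and fix $c\in\Omega$. Put
\[
B(x):=\int_c^x\frac ba,\qquad m:=\frac{e^B}{a},\qquad s(x):=\Big|\int_c^xe^{-B}\Big|,\qquad M(x):=\Big|\int_c^xm\Big|.
\]
Following \cite{im}, we call an endpoint of $\Omega$ an \emph{entrance} if $sm$ is integrable near it, and an \emph{exit} if $Me^{-B}$ is integrable near it. It may be both. By Feller's test \cite[Theorem 5.5.29]{ks}, $L$ is explosive if and only if there is an exit. The computation of $n(L)$ below is classical in substance, cf.\ \cite{feller,hille,wz06}.

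\begin{prop}\label{p.line}
The number $n(L)$ equals the number of entrances. Consequently, for every initial probability measure, there is no probability solution if and only if there is an exit but no entrance. There is more than one if and only if both endpoints are entrances and at least one is an exit.
\end{prop}

\begin{proof}
The equation $L^*h=h$ reads $((ah)'-bh)'=h$. If a measure $h$ solves it, then $(ah)'-bh$ is locally of bounded variation. So the same holds for $ah$, and then $ah$ is locally Lipschitz. Writing $h=um\,\dx x$, the equation becomes $p'=um$ with $p=e^Bu'$. Its non-negative solutions are the non-negative combinations of a positive increasing solution and a positive decreasing one \cite[Section 4.6]{im}.

Let $u$ be the increasing solution. Then $p$ is positive and increasing, so $um=p'$ is integrable near the left endpoint. For $x>c$ we have
\[
p(c)s(x)\leq u(x)\leq u(c)+p(x)s(x).
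\]
If $um$ is integrable, the first inequality shows that the right endpoint is an entrance. Conversely, if it is an entrance, then $m$ and $sm$ are integrable near it. From $p'\leq u(c)m+psm$ and Gronwall's lemma we see that $p$ is bounded, so $um$ is integrable. The decreasing solution is treated symmetrically. The remaining assertions follow from Theorem \ref{t.main}.
\end{proof}

Near an endpoint which is both an entrance and an exit, $m$ and $e^{-B}$ are integrable, and hence so is $a^{-1/2}=(me^{-B})^{1/2}$. This cannot happen for $\Omega=\R$ and $a=1$. We thus recover the uniqueness theorem of \cite{bks21}.

\subsection{Uniqueness without growth conditions}
In the next theorem the numbers $\alpha_k$ are arbitrary, and between the annuli nothing is assumed beyond Hypothesis \ref{h.main}. We write $B_r$ for the open ball of radius $r$ about the origin.

\begin{thm}\label{t.annuli}
Let $\Omega=\R^d$ with $d\geq2$. Suppose that there are $C\geq1$, radii $r_k\to\infty$ and numbers $\alpha_k>0$ such that
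\[
\alpha_kI\leq a(x)\leq C\alpha_kI\quad\text{and}\quad|b(x)|\leq\frac{C\alpha_k}{r_k}\qquad\text{for }r_k\leq|x|\leq3r_k.
\]
Then $L$ is not explosive or $n(L)\leq1$. In particular, for every initial probability measure and every $T$ there is at most one probability solution.
\end{thm}

\begin{proof}
Assume that $L$ is explosive.\smallskip

\emph{Step 1. We have $\inf_k\alpha_k/r_k^2>0$.} Take $\varphi\in C_c^\infty(B_3)$ with $0\leq\varphi\leq1$ and $\varphi=1$ on $B_1$. Put $\varphi_k:=\varphi(\cdot/r_k)$. Then $|L\varphi_k|\leq C'\alpha_k/r_k^2$, so
\[
P_t\one(x)\geq P_t\varphi_k(x)\geq\varphi_k(x)-C't\alpha_k/r_k^2.
\]
If $\alpha_k/r_k^2\to0$ along a subsequence, then $P_t\one=\one$ for all $t$, which we have excluded.\smallskip

\emph{Step 2. A Harnack inequality.} Let $S_k:=\partial B_{2r_k}$. We claim that there is $H>1$, independent of $k$, such that
\begin{equation}\label{eq.harnack}
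\sup_{S_k}R_1f\leq H\inf_{S_k}R_1f\qquad(0\leq f\in C_c(B_{r_k})).
\end{equation}
For $r>3r_k$ let $u_r\in W^{2,p}(B_r)$, $p>d$, solve $u_r-Lu_r=f$ with zero boundary values \cite[Theorem 9.15]{gt}. By the It\^o--Krylov formula, $u_r(x)=\EE_x\int_0^{\tau_r}e^{-t}f(X_t)\,\dx t$, where $\tau_r$ is the exit time from $B_r$. Hence $0\leq u_r\uparrow R_1f$. On $1<|y|<3$ the function $v(y):=u_r(r_ky)$ solves
\[
\sum_{i,j}\frac{a_{ij}(r_ky)}{\alpha_k}D_iD_jv+\sum_i\frac{r_kb_i(r_ky)}{\alpha_k}D_iv-\frac{r_k^2}{\alpha_k}v=0.
\]
By the assumption and Step 1, this equation is uniformly elliptic with bounded coefficients, and the constants do not depend on $k$. The sphere $|y|=2$ is connected because $d\geq2$. So the Krylov--Safonov Harnack inequality \cite[Corollary 9.25]{gt}, applied along chains of balls, gives \eqref{eq.harnack} for $u_r$. Now let $r\to\infty$.\smallskip

\emph{Step 3. Representation on $B_{r_k}$.} Let $\cE^1$ be the set of probability measures in $\cE_1$, and let $h\in\cE^1$. Let $X$ be an $L$-process associated with $\rho^h$ by Proposition \ref{p.super}. Then $X_0=\dagger$. Put $\zeta_0:=0$ and
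\[
\sigma_j:=\inf\{t\geq\zeta_{j-1}:X_t\in\overline{B_{2r_k}}\},\qquad\zeta_j:=\inf\{t\geq\sigma_j:X_t=\dagger\}.
\]
By continuity of the paths, $\sigma_j\to\infty$, and $X_{\sigma_j}\in S_k$ whenever $\sigma_j<\infty$. Let $0\leq f\in C_c(B_{r_k})$. Then $f(X_t)$ vanishes outside the intervals $[\sigma_j,\zeta_j)$, on each of which $X$ is a minimal diffusion. Since $\widehat{\rho^h}(1)=h$, we obtain
\[
\la f,h\ra=\EE\int_0^\infty e^{-t}f(X_t)\,\dx t=\sum_{j\geq1}\EE\big[e^{-\sigma_j}R_1f(X_{\sigma_j});\ \sigma_j<\infty\big].
\]
Put $c_k(h):=\sum_j\EE e^{-\sigma_j}$ and fix $x_k\in S_k$. For large $k$ we can choose $f$ with $\la f,h\ra>0$, and then \eqref{eq.harnack} shows that $0<c_k(h)<\infty$. For these $k$,
\[
H^{-1}c_k(h)R_1(x_k,\cdot)\leq h\leq Hc_k(h)R_1(x_k,\cdot)\qquad\text{on }B_{r_k}.
\]

\emph{Step 4. Conclusion.} Let $h,h'\in\cE^1$ and $q_k:=c_k(h)/c_k(h')$. By Step 3,
\[
H^{-2}q_kh'\leq h\leq H^2q_kh'\qquad\text{on }B_{r_k}.
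\]
The second inequality gives $\liminf q_k\geq H^{-2}$. The first then yields $h\geq\delta h'$ on $\R^d$, where $\delta:=H^{-4}$. Thus $h=\delta h'+(1-\delta)h''$ with $h''\in\cE^1$, and $h-h'=(1-\delta)(h''-h')$. The total variation diameter of $\cE^1$ is finite, and we have shown that it is at most $1-\delta$ times itself. So $\cE^1$ has at most one element, that is, $n(L)\leq1$.
\end{proof}

\section{Examples}\label{s.examples}

Every case of Theorem \ref{t.main} is realized by a polynomial drift.

\begin{example}
Let $\Omega=\R^d$ and let $\nu$ be any probability measure.
\begin{enumerate}[(a)]
\item For $L=\Delta+x_1^3D_1$ there is no probability solution.
\item The operator $L=\Delta+x_1^2D_1$ is explosive. There is exactly one probability solution if $d=1$, and an infinite-dimensional set of them if $d\geq2$.
\end{enumerate}
\end{example}

\begin{proof}
Let $d=1$ and $c=0$. In (a) we have $m=e^{x^4/4}$, so both endpoints are exits and neither is an entrance. In (b) we have $m=e^{x^3/3}$. Here $Me^{-B}\sim x^{-2}$ at $+\infty$ and $sm\sim x^{-2}$ at $-\infty$, while $sm\to\infty$ at $+\infty$. So there is an exit and exactly one entrance. Proposition \ref{p.line} gives the claims.

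Let $d\geq2$. The first coordinate is the one-dimensional diffusion just considered, so both operators are explosive. In (a), cutting off in the variables $x_2,\dots,x_d$ shows that the first marginal of any $h\in\cE_1$ solves the one-dimensional equation. Hence $n(L)=0$. In (b), let $\rho$ be the one-dimensional probability solution with initial value $0$. Let $\gamma^y_t$ be the Gaussian measure on $\R^{d-1}$ with mean $y$ and covariance $2tI$. The products $\rho_t\otimes\gamma^y_t$, $y\in\R^{d-1}$, are distinct probability solutions with initial value $0$. So $n(L)\geq2$ by Proposition \ref{p.count}.
\end{proof}

Uniqueness in spite of explosion is not confined to the line.

\begin{example}
Let $d\geq3$, $\alpha\in\R$ and $L=(1+|x|^2)^{\alpha/2}\Delta$ on $\R^d$. This operator is explosive if and only if $\alpha>2$. For every initial probability measure there is exactly one probability solution if $\alpha\leq2$ or $\alpha>d$, and there is none if $2<\alpha\leq d$.
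\end{example}

\begin{proof}
Put $w(r):=(1+r^2)^{\alpha/2}$. The radial part of $L$ is $w(r)(\partial_r^2+\frac{d-1}{r}\partial_r)$. By Feller's test, explosion occurs if and only if $\int^\infty r/w(r)\,\dx r<\infty$, that is, $\alpha>2$. In this case $n(L)\leq1$ by Theorem \ref{t.annuli}, so every $h\in\cE_1$ is rotation invariant. Then $u:=wh$ is a smooth radial solution of $\Delta u=u/w$. It is a multiple of the solution with $u(0)=1$, which satisfies
\[
1\leq u(r)=1+\int_0^rt^{1-d}\int_0^t\frac{s^{d-1}u(s)}{w(s)}\,\dx s\,\dx t\leq1+\frac1{d-2}\int_0^r\frac{s\,u(s)}{w(s)}\,\dx s.
\]
By Gronwall's lemma $u$ is bounded. Hence $u/w$ is integrable on $\R^d$ if and only if $\alpha>d$.
\end{proof}

The last example shows that ellipticity cannot be dropped in Corollary \ref{c.independent}.

\begin{example}
Let $L=x_1^2D_1$ on $\R^2$ and $T=\infty$. The probability solution with initial value $\delta_x$ is unique if and only if $x_1\leq0$.
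\end{example}

\begin{proof}
Hypothesis \ref{h.general} holds. We have $F_x=0$ for $x_1\leq0$ and $F_x=\delta_{1/x_1}$ for $x_1>0$. For every $y\in\R$ the measures $\delta_{(-1/t,\,y)}$, $t>0$, form a probability solution with initial value $0$. So $n(L)\geq2$ by Proposition \ref{p.count}, and Theorem \ref{t.general} applies.
\end{proof}

\appendix
\section{Superposition on the one-point compactification}\label{appendix}

We deduce Proposition \ref{p.super} from the following result, see \cite[Theorem 2.6]{figalli} and \cite[Theorem 2.5]{trevisan}.

\begin{thm}\label{t.figalli}
Let $\tilde L_t$ be a diffusion operator on $\R^N$ with bounded Borel coefficients and symmetric, positive semidefinite diffusion matrix. Let $(\tilde\mu_t)_{t\in[t_0,t_1]}$ be a weakly continuous family of probability measures which solves the forward equation for $\tilde L$. Then there is a continuous process $Z$ with marginals $\tilde\mu_t$ such that $g(Z_t)-\int_{t_0}^t\tilde L_rg(Z_r)\,\dx r$ is a martingale for every $g\in C_c^\infty(\R^N)$.
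\end{thm}

The idea of transporting a solution by a map built from test functions is taken from Ambrosio and Trevisan \cite{at14}, who use a map into $\R^\infty$. Here one additional dimension suffices.

\begin{proof}[Proof of Proposition \ref{p.super}]
Let $(\chi_k)\subset C_c^\infty(\Omega)$ be a locally finite partition of unity, and put $J_k(x):=\chi_k(x)(x,1)\in\R^{d+1}$. Choose $c_k>0$ such that
\[
c_k\big(|J_k|+|L_tJ_k|+|DJ_k\,a^{1/2}|\big)\leq2^{-k}\qquad\text{on }[0,k]\times\Omega,
\]
where $L_t$ acts componentwise. Let $J^{(j)}:=\sum_{k\leq j}c_kJ_k$ and $J:=\sum_kc_kJ_k$. Then $J(x)=\chi(x)(x,1)$ with a smooth function $\chi>0$, and $J(\dagger)=0$. The map $J$ is continuous and injective on $\hat\Omega$, so it is a homeomorphism onto a compact set $K\subset\R^{d+1}$.

Define $\tilde L_t$ by the coefficients
\[
\tilde a(t,J(x)):=DJ(x)\,a(t,x)\,DJ(x)^{\mathsf T},\qquad\tilde b(t,J(x)):=L_tJ(x)\qquad(x\in\Omega),
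\]
extended by zero outside $J(\Omega)$. They are Borel, and they are bounded on bounded time intervals. The chain rule gives $L_t(g\circ J)=(\tilde L_tg)\circ J$ on $\Omega$.

Let $\tilde\mu_t$ be the image of $\mu_t+(1-\mu_t(\Omega))\delta_\dagger$ under $J$. This is a weakly continuous family of probability measures. For $g\in C_c^\infty(\R^{d+1})$ the functions $\varphi_j:=g\circ J^{(j)}-g(0)$ belong to $C_c^\infty(\Omega)$. By the choice of the $c_k$, we have $\varphi_j\to g\circ J-g(0)$ and $L_t\varphi_j\to(\tilde L_tg)\circ J$ pointwise, and boundedly on bounded time intervals. Passing to the limit in \eqref{eq.fpk}, we see that $\tilde\mu$ solves the forward equation for $\tilde L$.

Apply Theorem \ref{t.figalli} on the intervals $[t_j,t_{j+1}]$, where $0=t_0<t_1<\dots$ and $t_j\uparrow T$. Concatenate the resulting laws by conditioning each of them on its initial point. This gives a continuous solution $Z$ of the martingale problem for $\tilde L$ on $[0,T)$ with marginals $\tilde\mu_t$. Since $K$ is closed and carries all marginals, the paths of $Z$ stay in $K$ almost surely. So $X:=J^{-1}(Z)$ is a continuous process in $\hat\Omega$ with the required marginals.

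Finally, let $\varphi\in C_c^\infty(\Omega)$. Choose $\theta\in C_c^\infty((0,\infty))$ with $\theta=1$ on $\chi(\supp\varphi)$. The function $g(z,r):=\theta(r)\varphi(z/r)$, extended by zero, belongs to $C_c^\infty(\R^{d+1})$. It satisfies $g\circ J=\varphi$ and $(\tilde L_tg)\circ J=L_t\varphi$ on $\hat\Omega$. Hence $M^\varphi$ is a martingale, and $X$ is an $L$-process.
\end{proof}

\end{document}
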